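\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.04in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bone}{\mathbf 1}

\title{Binary Triple-Node-Erasure-Correcting Codes over Complete Graphs:
A Short Proof at Every Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A binary code over graphs places one bit on each edge and each loop of the
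complete graph on \(n\) vertices, and a failed vertex erases all the bits
incident with it. Zabokritskiy proved that three failures can be corrected with
redundancy \(3n-2\) at infinitely many prime lengths \(n\), by combining cyclic
parity checks with Heath-Brown's theorem on primitive roots. We obtain the same
redundancy at every length \(n\geq4\), with no input from number theory. The code
is defined by four equations, and its correction property comes down to
factoring one polynomial. We also give a short proof of Zabokritskiy's theorem
in its original form, for the cyclic codes of slopes \(2\), \(-3\), and \(-15\),
from an elementary lemma on quadratic forms. The same lemma yields binary codes
correcting \(\rho\) failures with redundancy \(\rho n-(\rho-1)\) for all \(n\)
and \(2\leq\rho\leq(n+2)/2\).
\end{abstract}

\section{Introduction}

In a code over graphs, the coordinates are the edges and loops of a complete
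graph on \(n\) vertices, and the unit of failure is a vertex together with all
its incident coordinates. Yohananov and Yaakobi \cite{YY} introduced the model.
Their graph Singleton bound says that correcting \(\rho\) failures requires
redundancy at least \(\rho n-\binom\rho2\). They attained it over fields of size
at least \(n-1\), and over \(\F_2\) for two failures at prime lengths
\(n\geq5\). Binary codes for a number of failures proportional to \(n\) are
studied by Kopparty, Potukuchi, and Sha \cite{KPS}. Our concern is the exact
redundancy for few failures.

For three failures the bound is \(3n-3\). Schmidt's symmetric rank-metric codes
\cite{Schmidt2010} give redundancy \(3n\) at odd lengths. Yohananov, Efron, and
Yaakobi \cite{YEY} reached \(3n-2\) with cyclic checks of slope \(2\), provided
that \(n\) is a prime modulo which \(2\) is primitive. Zabokritskiy
\cite[Thm.~12]{Z} showed that any of the slopes \(2,-3,-15\) works at a prime
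\(n>5\) modulo which it is primitive. Heath-Brown's theorem \cite{HB} then gave
the first unconditional infinite family. A recent preprint \cite{OpenAI}
announces a proof that every integer other than \(-1\) or a square is primitive
modulo infinitely many primes, which would make the family of \cite{YEY}
infinite as well. Both routes rest on analytic number theory and reach only
special prime lengths.

We show that the arithmetic is unnecessary. In \cite{YEY}, primitivity makes the
\(n\)-th roots of unity an affine frame of \(\F_{2^{n-1}}\). That field has
affine frames for every \(n\), and any of them will do.

\subsection{Contributions}

\begin{enumerate}
\item \emph{Triple-node codes at every length.}
Theorem~\ref{thm:main} gives an explicit binary code of redundancy \(3n-2\)
correcting any three node erasures, for every \(n\geq4\). In particular, such
codes exist unconditionally at infinitely many prime lengths. The proof takes
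less than a page and uses only basic properties of finite fields.

\item \emph{The cyclic family.}
Theorem~\ref{thm:cyclic} is the full statement of \cite[Thm.~12]{Z}. In the
Fourier basis every check is a single coefficient of a quadratic form, so the
rank is found by counting, and correction follows from a short induction
(Lemma~\ref{lem:window}). This replaces the normalization of the failed triple,
the parametrization of the erased words, the nullity computation, and the
separate rank argument of \cite[Sec.~3.1, Apps.~A and~B]{Z}. Heath-Brown's
theorem is quoted only for the purely arithmetic assertion that the set of
primes named in that statement is infinite.

\item \emph{More failures.}
Theorem~\ref{thm:many} obtains the redundancy \(\rho n-(\rho-1)\) of
\cite[Thm.~15]{Z} at every length, where that result requires \(n\) to be a
prime modulo which \(2\) is primitive.
\end{enumerate}

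Several ingredients come from \cite{Z}. Its Section~4 indexes vertices by an
affine frame, assigns the Frobenius entries used below to the ordinary edges,
translates one failed vertex to zero, and groups edges by their earlier
endpoint. There the aim is redundancy \(3n-3\), and suitable loop columns are
found by computer at four lengths. Our product check is the frame version of the
diagonal checks of \cite{YEY}. The quadratic form of a graph word and the
argument of Lemma~\ref{lem:slopes} are also from \cite{Z}. What we add is the
observation that these checks give a complete code on every frame, together with
the shorter proofs.

The underlying algebra has older sources. The alternating Frobenius forms go
back to Delsarte and Goethals \cite{DG}. Schmidt's elliptic codes
\cite[Sec.~5]{Schmidt2020} are spaces of quadratic forms, of codimension
\(\delta m\) for an even number \(m\) of variables, in which no nonzero form
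vanishes on a subspace of codimension \(\delta\). Our product and Frobenius
checks impose a condition of this kind with \(\delta=\rho-1\). The subspaces in
Lemma~\ref{lem:window} form a linearly joined sequence in the sense of Eisenbud,
Green, Hulek, and Popescu \cite{EGHP}, and the lemma is an elementary instance
of the behavior of such sequences under linear sections. No result from these
works is used in our proofs.

Section~\ref{sec:prelim} sets the notation, and Section~\ref{sec:frame} proves
the triple-node theorem. The later sections are not needed for it:
Section~\ref{sec:cyclic} treats the cyclic codes, Section~\ref{sec:many} treats
more failures, and Section~\ref{sec:discussion} comments on the remaining bit.

\section{Definitions and Preliminaries}
\label{sec:prelim}

We follow the notation of \cite{YEY,Z}. Write
\([n]\triangleq\{0,\ldots,n-1\}\) and
\[
 E_n\triangleq\{\langle v_i,v_j\rangle:0\leq i\leq j<n\},
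 \qquad N\triangleq|E_n|=\binom{n+1}2 .
\]
A graph word \(G\in\F_2^{E_n}\) has a label \(e_{i,j}=e_{j,i}\) on each
\(\langle v_i,v_j\rangle\), the case \(i=j\) being a loop. The redundancy of a
linear code \(\cC\subseteq\F_2^{E_n}\) is \(r(\cC)\triangleq N-\dim\cC\), which
is the rank of its parity checks.

When the vertices indexed by \(A\subseteq[n]\) fail, the erased coordinates are
\[
 \St(A)\triangleq\{\langle v_i,v_j\rangle\in E_n:i\in A\text{ or }j\in A\}.
\]
Two codewords become indistinguishable exactly when their difference is
supported on \(\St(A)\). Thus \(\cC\) corrects \(\rho\) node erasures if and
only if, for every \(A\) of size \(\rho\), its only word supported on
\(\St(A)\) is zero.

Throughout, \(m\triangleq n-1\) and \(F\triangleq\F_{2^m}\). An
\emph{affine frame} is a list \(a_0,\ldots,a_m\in F\) whose differences
\(a_1+a_0,\ldots,a_m+a_0\) form a basis of \(F\) over \(\F_2\). Zero followed by
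any basis is an example. Reordering a frame, or adding a constant to all its
points, gives another frame.

\section{The Affine-Frame Construction}
\label{sec:frame}

Fix an affine frame and attach the point \(a_i\) to the vertex \(v_i\). The
checks record the sum and the product of the two endpoints of each edge.

\begin{definition}[Frame code]
The syndrome of a graph word is the element
\((\sigma_0,\sigma_1,\sigma_2,\sigma_3)\) of \(\F_2\times F^3\) given by
\begin{equation}
 (\sigma_0,\sigma_1,\sigma_2,\sigma_3)\triangleq
 \sum_{i\leq j}e_{i,j}\,
 \bigl(1,\ a_i+a_j,\ a_ia_j,\ a_i^2a_j+a_ia_j^2\bigr).
\label{eq:checks}
\end{equation}
The code \(\cC_3^{\rm fr}\) consists of the words with syndrome zero.
\end{definition}

\begin{theorem}[Triple-node codes at every length]
\label{thm:main}
For every \(n\geq4\) and every affine frame, the binary code
\(\cC_3^{\rm fr}\) corrects any three node erasures, and
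\[
 r(\cC_3^{\rm fr})=3n-2,\qquad \dim\cC_3^{\rm fr}=\frac{(n-1)(n-4)}2 .
\]
\end{theorem}

\begin{proof}
Squaring is additive and fixes the labels. Hence adding \(c\in F\) to every
frame point changes the syndrome to
\begin{equation}
 \bigl(\sigma_0,\ \sigma_1,\ \sigma_2+c\sigma_1+c^2\sigma_0,\
 \sigma_3+c\sigma_1^2+c^2\sigma_1\bigr),
\label{eq:shift}
\end{equation}
and leaves the code unchanged. After renumbering and translating, we may
therefore assume that \(v_0,v_1,v_2\) fail and that \(a_0=0\). Then
\(a_1,\ldots,a_m\) is a basis of \(F\).

\emph{Correction.} Take a codeword supported on the erased coordinates, and put
\[
 a\triangleq a_1,\qquad b\triangleq a_2,\qquad
 y\triangleq\sum_{j\geq1}e_{1,j}a_j,\qquad
 z\triangleq\sum_{j\geq2}e_{2,j}a_j .
\]
The coordinates at \(v_0\) contribute nothing to \(\sigma_2\) and \(\sigma_3\),
and every other erased label occurs exactly once in these two sums. So
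\begin{equation}
 \sigma_2=ay+bz,\qquad \sigma_3=ay(a+y)+bz(b+z).
\label{eq:two}
\end{equation}
Since \(\sigma_2=0\), we may substitute \(ay=bz\) to obtain
\[
 0=a\sigma_3=bz\,(a^2+bz+ab+az)=bz\,(a+b)(a+z).
\]
Here \(b\neq0\) and \(a\neq b\). Also \(z\neq a\), because \(z\) lies in the
span of \(a_2,\ldots,a_m\). Hence \(z=0\), and then \(y=0\). Thus all labels
away from \(v_0\) vanish. Now \(\sigma_1=\sum_{j\geq1}e_{0,j}a_j=0\) forces
\(e_{0,j}=0\) for \(j\geq1\), and finally \(e_{0,0}=\sigma_0=0\).

\emph{Redundancy.} The space \(\F_2\times F^3\) has dimension \(1+3m=3n-2\), so
we must show that the columns in \eqref{eq:checks} span it. The loop at
\(v_0\), the other edges at \(v_0\), and the other loops have columns
\((1,0,0,0)\), \((1,a_j,0,0)\), and \((1,0,a_j^2,0)\). These span
\(\F_2\times F^2\times\{0\}\). By bilinearity, it remains to show that the
elements \(x^2w+xw^2\), with \(x,w\in F\), span \(F\). Let \(\Tr\) be the
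trace from \(F\) to \(\F_2\), and suppose that the functional
\(\Tr(\gamma\,\cdot\,)\) annihilates them. Then
\[
 0=\Tr(\gamma x^2w)+\Tr(\gamma xw^2)
  =\Tr\bigl((\gamma^2x^4+\gamma x)w^2\bigr)
 \qquad(x,w\in F),
\]
so \(\gamma^2x^4+\gamma x=0\) for all \(x\in F\). As \(|F|\geq8\), this gives
\(\gamma=0\). The dimension of the code is \(N-(3n-2)=(n-1)(n-4)/2\).
\end{proof}

The proof also gives a quadratic-time decoder. Unlike the cyclic decoder of
\cite[Prop.~13]{Z}, it uses a precomputed table.

\begin{proposition}[Decoding]
\label{prop:decoding}
Let \(F=\F_2(\alpha)\) and take the frame \(0,1,\alpha,\ldots,\alpha^{m-1}\).
After a precomputation depending only on \(n\), any three node erasures in
\(\cC_3^{\rm fr}\) can be decoded deterministically with \(O(n^2)\) binary
operations.
\end{proposition}

\begin{proof}
Precompute the minimal polynomial of \(\alpha\) and a binary matrix giving a
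right inverse of \(w\mapsto w^2+w\) on its image. The erased part of a codeword
has the same syndrome as its surviving part. Each surviving label contributes a
bounded number of monomials in \(\alpha\), of degree less than \(3n\), so this
syndrome costs \(O(n^2)\) operations. Move a failed point to zero using
\eqref{eq:shift}, and adopt the notation of the preceding proof. The solutions
of the first equation in \eqref{eq:two} are \(y=\sigma_2/a+bw\), \(z=aw\), with
\(w\in F\). The second equation becomes
\[
 ab(a+b)(w^2+w)=\sigma_3+a\sigma_2+\sigma_2^2/a .
\]
Its two roots give values of \(z\) that differ by \(a\). The correct one has
coordinate zero at \(a\). The coordinates of \(y\) and \(z\) are the erased
labels away from \(v_0\). After their contributions are subtracted,
\(\sigma_1\) and \(\sigma_0\) give the labels at \(v_0\).

Coordinates in the translated basis cost \(O(n)\) operations. Indeed, the
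polynomial coefficients of an element, with a parity bit for the point \(0\),
express it as a sum of an even number of frame points, and such a sum is
unchanged by translation. The remaining work is one matrix--vector product and
a bounded number of field operations, each of cost \(O(n^2)\).
\end{proof}

\section{Cyclic-Slope Constructions}
\label{sec:cyclic}

We now turn to the particular codes of \cite{Z}. Both their rank and their
correction property can be read from a quadratic form in a suitable basis.

\subsection{A vanishing lemma for quadratic forms}

Let \(K\) be a field of characteristic two. Identify a word with labels in
\(K\) with the quadratic form \(P\) on \(K^n\) below, and let \(B\) be its
polar form:
\[
 P(z)\triangleq\sum_{i\leq j}e_{i,j}z_iz_j,\qquad
 B(z,z')\triangleq\sum_{i<j}e_{i,j}(z_iz'_j+z_jz'_i).
\]
For any basis \(\bu_0,\ldots,\bu_{n-1}\) of \(K^n\),
\begin{equation}
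 P\Bigl(\sum_kx_k\bu_k\Bigr)
 =\sum_kP(\bu_k)x_k^2+\sum_{k<l}B(\bu_k,\bu_l)x_kx_l .
\label{eq:expand}
\end{equation}
We call the \(N\) values \(P(\bu_k)\) and \(B(\bu_k,\bu_l)\), \(k<l\), the
\emph{coefficients} in this basis. They determine the word, so they are
linearly independent functionals on \(K^{E_n}\). The form \(P\) vanishes on the
span of some basis vectors exactly when the coefficients involving only those
vectors are zero. Finally, if the word is supported on \(\St(A)\), then \(P\)
vanishes on
\[
 W_A\triangleq\{z\in K^n:z_i=0\text{ for all }i\in A\}.
\]

\begin{lemma}[Window lemma]
\label{lem:window}
Let \(\bu_0,\ldots,\bu_{n-1}\) be a basis of \(K^n\), and let
\(A\subseteq[n]\) have size \(\rho\geq2\). Call each list
\((\bu_0,\bu_i,\ldots,\bu_{i+\rho-2})\), \(1\leq i\leq n-\rho+1\), a window.
Suppose that every window, restricted to the coordinates in \(A\), is a basis
of \(K^A\). If \(P\) vanishes on \(W_A\) and on the span of every window, then
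\(P=0\).
\end{lemma}

\begin{proof}
We show by induction on \(j-i\) that \(P\) vanishes on the span \(U\) of
\(\bu_0,\bu_i,\ldots,\bu_j\). The case \(j-i=\rho-2\) is assumed. For larger
\(j-i\), the form vanishes by induction on the two hyperplanes \(x_i=0\) and
\(x_j=0\) of \(U\), so \(P=\gamma x_ix_j\) on \(U\) for some \(\gamma\in K\).

The hyperplane \(x_i=0\) contains a window. Subtracting from \(\bu_i\) a
suitable combination of that window gives \(w\in U\cap W_A\) with
\(x_i(w)=1\). Likewise there is \(w'\in U\cap W_A\) with \(x_j(w')=1\). At one
of \(w,w',w+w'\), both \(x_i\) and \(x_j\) are nonzero. Since \(P\) vanishes
there, \(\gamma=0\). The case \(i=1\), \(j=n-1\) proves the lemma.
\end{proof}

\subsection{The slopes \texorpdfstring{\(2\), \(-3\), and \(-15\)}{2, -3, and -15}}

Let \(n>5\) be prime, identify \([n]\) with \(\Z_n\), and let
\(\lambda\in\Z_n\setminus\{0,1\}\). For \(h\in\Z_n\), put
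\begin{align*}
 S_h&\triangleq\{\langle v_h,v_j\rangle:j\neq h\},\\
 D_h&\triangleq\{\langle v_i,v_j\rangle:i+j=h\},\\
 T_h(\lambda)&\triangleq\{\langle v_i,v_j\rangle:i\neq j,\text{ and }
   i+\lambda j=h\text{ or }j+\lambda i=h\}.
\end{align*}
Write \(G(X)\) for the sum of the labels of \(G\) on a set \(X\) of
coordinates. The code \(\cC_3(\lambda)\) of \cite{Z} consists of the binary
words with \(G(S_h)=G(D_h)=G(T_h(\lambda))=0\) for all \(h\).

Fix a primitive \(n\)-th root of unity \(\zeta\) over \(\F_2\), and take
\(K\triangleq\F_2(\zeta)\). The next lemma condenses
\cite[Lems.~9 and~10, Cor.~11]{Z} to the cases that we need.

\begin{lemma}[Three slopes]
\label{lem:slopes}
If \(\lambda\in\{2,-3,-15\}\) and \(x,y,z\) are distinct \(n\)-th roots of
unity, then \((1,x,x^\lambda)\), \((1,y,y^\lambda)\), \((1,z,z^\lambda)\) are
linearly independent over \(K\).
\end{lemma}

\begin{proof}
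For \(\lambda=2\) the determinant is Vandermonde. Otherwise \(\lambda=1-Q\)
with \(Q\in\{4,16\}\), and \((1,x,x^\lambda)\) is proportional to
\((x^{-1},1,x^{-Q})\). After inverting the three roots, it therefore suffices
to treat the exponent \(Q\). The determinant is then
\((x+z)(y+z)^Q+(y+z)(x+z)^Q\). If it is zero, then
\(\eta\triangleq(x+z)/(y+z)\) satisfies \(\eta^Q=\eta\), so
\(\eta\in\F_{16}\setminus\F_2\). As \(\eta\in K\), the degree \(d\) of \(K\) is
even. This degree is the order of \(2\) modulo the prime \(n\), so
\(2^{d/2}\equiv-1\pmod n\), and
\[
 \eta^{2^{d/2}}=\frac{x^{-1}+z^{-1}}{y^{-1}+z^{-1}}=\eta\,\frac yx .
\]
Hence \(y/x\), which has order \(n\), lies in \(\F_{16}^\times\). This is
impossible for a prime \(n>5\).
\end{proof}

\begin{theorem}[The cyclic family; {\cite[Thm.~12]{Z}}]
\label{thm:cyclic}
Let \(\mathcal P\) be the set of primes \(n>5\) modulo which at least one of
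\(2,-3,-15\) is primitive. If \(n\in\mathcal P\) and \(\lambda\) is such a
primitive slope, then \(\cC_3(\lambda)\) corrects any three node erasures and
has redundancy \(3n-2\) and dimension \((n-1)(n-4)/2\). The set \(\mathcal P\)
is infinite.
\end{theorem}

\begin{proof}
The vectors \(\bt_k\triangleq(\zeta^{kj})_{j\in\Z_n}\), \(k\in\Z_n\), are the
rows of an invertible Vandermonde matrix. Collecting powers of \(\zeta\) gives
\begin{gather*}
 B(\bt_0,\bt_k)=\sum_h\zeta^{kh}G(S_h),\qquad
 P(\bt_k)=\sum_h\zeta^{kh}G(D_h),\\
 B(\bt_k,\bt_{\lambda k})=\sum_h\zeta^{kh}G(T_h(\lambda)).
\end{gather*}
The last identity uses \(i+\lambda j\neq j+\lambda i\) for \(i\neq j\). Since
\(B(\bt_0,\bt_0)\) is identically zero, the checks span over \(K\) the same
space as the coefficients
\begin{equation}
 P(\bt_k)\quad(k\in\Z_n),\qquad
 B(\bt_0,\bt_k),\ B(\bt_k,\bt_{\lambda k})\quad(k\neq0).
\label{eq:coefficients}
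\end{equation}
These \(3n-2\) coefficients are distinct, because \(\lambda^2\neq1\), and hence
independent. Rank does not depend on the field, so the redundancy is \(3n-2\),
and the dimension follows.

As \(\lambda\) is primitive, \(\bu_0\triangleq\bt_0\) and
\(\bu_i\triangleq\bt_{\lambda^i}\), \(1\leq i<n\), list the whole basis. For
\(\rho=3\), the windows have the form \((\bt_0,\bt_k,\bt_{\lambda k})\) with
\(k\neq0\). By \eqref{eq:coefficients}, the form of a codeword vanishes on their
spans. By Lemma~\ref{lem:slopes}, applied to the roots \(\zeta^{kj}\) with
\(j\in A\), each window restricts to a basis on any triple \(A\).
Lemma~\ref{lem:window} now shows that a codeword supported on \(\St(A)\) is
zero.

For the last assertion we quote Heath-Brown's theorem \cite{HB}: if \(q,r,s\)
are nonzero multiplicatively independent integers and none of
\(q,r,s,-3qr,-3qs,-3rs,qrs\) is a square, then there are infinitely many primes
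modulo which at least one of \(q,r,s\) is primitive. The integers \(2,-3,-15\)
are multiplicatively independent by unique factorization, and the seven numbers
\(2,-3,-15,18,90,-135,90\) are not squares.
\end{proof}

\section{More Than Three Failures}
\label{sec:many}

We return to an arbitrary length and an affine frame of \(F\), and take
\(K\triangleq F\). Let \(\bone\) be the all-one vector, and put
\(\mathbf a^{[i]}\triangleq(a_0^{2^i},\ldots,a_m^{2^i})\) for \(i\in\Z_m\). For
\(\rho\geq2\), let \(\cC_\rho^{\rm fr}\) consist of the binary words satisfying
\begin{equation}
 P(\bone)=B(\bone,\mathbf a^{[0]})=P(\mathbf a^{[0]})=0,\qquad
 B(\mathbf a^{[0]},\mathbf a^{[k]})=0\quad(1\leq k\leq\rho-2).
\label{eq:many}
\end{equation}
At \(\rho=3\) these four expressions are
\(\sigma_0,\sigma_1,\sigma_2,\sigma_3\).

\begin{theorem}[Multiple-node codes at every length]
\label{thm:many}
For all integers \(n,\rho\) with \(2\leq\rho\leq(n+2)/2\), the code
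\(\cC_\rho^{\rm fr}\) corrects any \(\rho\) node erasures and has redundancy
\(\rho n-(\rho-1)\).
\end{theorem}

\begin{proof}
For \(1\leq\ell\leq m\), the vectors
\(\bone,\mathbf a^{[i]},\ldots,\mathbf a^{[i+\ell-1]}\) are independent on any
\(\ell+1\) coordinates. Indeed, a dependence gives a nonzero polynomial
\(c+\sum_{k<\ell}c_kT^{2^k}\) vanishing at \(\ell+1\) of the affinely
independent points \(a_j^{2^i}\). It then vanishes on their affine span, whose
\(2^\ell\) points exceed its degree. In particular,
\(\bone,\mathbf a^{[0]},\ldots,\mathbf a^{[m-1]}\) is a basis of \(F^n\), and
its windows restrict to bases on every set of size \(\rho\).

Since the labels are binary, repeated squaring of \eqref{eq:many} shows that a
codeword annihilates
\begin{equation}
 P(\bone),\quad B(\bone,\mathbf a^{[i]}),\quad P(\mathbf a^{[i]}),\quad
 B(\mathbf a^{[i]},\mathbf a^{[i+k]})
 \qquad(i\in\Z_m,\ 1\leq k\leq\rho-2).
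\label{eq:conjugates}
\end{equation}
Its form therefore vanishes on the span of every window, and
Lemma~\ref{lem:window} gives correction.

Expanding \eqref{eq:many} in a binary basis of \(F\) gives \(1+\rho m\) binary
checks, and each functional in \eqref{eq:conjugates} is an \(F\)-linear
combination of them. Because \(2(\rho-2)<m\), the list \eqref{eq:conjugates}
consists of \(1+\rho m\) distinct coefficients. The rank is therefore exactly
\(1+\rho m=\rho n-(\rho-1)\).
\end{proof}

\section{Discussion and Open Problems}
\label{sec:discussion}

Redundancy \(3n-2\) places no arithmetic restriction on the length. The frame
codes also include the earlier slope-two codes. If \(n\geq5\) is prime and
\(2\) is primitive modulo \(n\), then the points \(\zeta^j\) form an affine
frame of \(F\). For this frame \eqref{eq:conjugates} with \(\rho=3\) is
\eqref{eq:coefficients} with \(\lambda=2\), so \(\cC_3^{\rm fr}\) is the code
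of \cite{YEY}.

The window lemma shows where the extra bit comes from. The \(n-1\) coefficients
\(B(\bt_k,\bt_{\lambda k})\) link the nonzero frequencies in a cycle, whereas
the lemma uses only a path. Omitting one link gives a triple-node code of
redundancy \(3n-3\) over \(K\). Squaring moves the omitted link, however, so
this code is not defined over \(\F_2\). Binary codes of redundancy \(3n-3\) are
known at \(n=5,6,8,10,12\) \cite{YY,Z}. Whether they exist at infinitely many
lengths is not settled here.

\end{document}
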